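\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf Exactly Solvable Half-Integral Spin-Singlet Quantum Hall Effect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
We solve a two-body model of spin-1/2 electrons that keeps every Landau level at its usual cyclotron energy and reduces in the lowest level to the short-range model $[V_0,V_1,0,\dots]$. In the hard-core limit we find all its energy levels on the sphere, for every particle number, flux and spin. At $\nu=1/2$ the global ground state is a spin singlet, with neutral, spin and charge gaps that tend to 1, 3 and 6 times the cyclotron energy. It is unique on the sphere, eightfold degenerate on the torus, and has three chiral edge modes. For large finite repulsion we prove that the density and polarization of the infinite system stay close to their hard-core values over a range of chemical potentials. A uniform gap at finite repulsion is not proved.

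\bigskip

Can a translation- and spin-rotation-invariant two-body interaction produce an incompressible singlet at $\nu=1/2$? Three facts set the stage.
(i) The Haldane--Rezayi singlet \cite{hr} is now understood to sit at a critical point \cite{rg}.
(ii) Belkhir, Wu and Jain (BWJ) \cite{bwj} found evidence, with eight electrons, for an incompressible singlet described by Jain's wave function $\chi_{1/2}=\chi_1\chi_{1;1}\chi_2$ \cite{jain}. Here $\chi_1$ and $\chi_2$ fill one and two spinless Landau levels (LLs), and $\chi_{1;1}$ fills the lowest LL with both spins. BWJ proposed that a plateau forms if this singlet becomes the global ground state, and that higher LLs might bring this about. Their exact result \cite{bwj,bj} is that $\chi_{1/2}$ is the only zero mode of a hard-core interaction $V_{TK}$ \cite{tk} in two degenerate LLs. It requires zero cyclotron energy and gives no bound on a gap.
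(iii) This state has since been identified with weak $d$-wave pairing \cite{moran} and studied numerically as a candidate for graphene \cite{wu,pws}.

Gaps uniform in the particle number have recently been proved for the Laughlin state \cite{laughlin} and the bosonic Moore--Read state \cite{mr}. We know of no such result for an even-denominator singlet. The work closest to ours is that of Anand, Jain and Sreejith \cite{ajs,aps}. They introduced infinitely strong pseudopotentials that conserve the LL populations, and obtained the odd-denominator Jain sequence. Kudo {\em et al.} \cite{kudo} reached a spinless state at $\nu=1/2$ in this way by adding three-body forces, and conjectured that their solutions are complete. We borrow the idea of a population-conserving hard core from these papers.

In this paper we show that two pseudopotentials suffice to realize the singlet proposed by BWJ, for all system sizes and at nonzero cyclotron and Zeeman energies. The results are described first, and all proofs are given in the Appendix.

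An electron in LL $n$ is described by a holomorphic function of its guiding-center coordinate $z$. On a sphere with flux $N_\phi$ this is a polynomial of degree at most $N_\phi+2n$ \cite{hal}. Our Hamiltonian is
\begin{equation}
H=\sum_i\epsilon_{n_i}-E_ZS_z+\sum_{i<j}\left[V_0P^0_{ij}+V_1P^1_{ij}T_{ij}\right].\label{H}
\end{equation}
The operator $T_{ij}$ projects on the spin triplet. The operator $P^m_{ij}$ leaves the LL indices unchanged and projects on relative guiding-center angular momentum $m$. On the sphere this means pair angular momentum $N_\phi+n_i+n_j-m$, and on the torus the usual periodic pseudopotentials are understood. The kinetic energies are $\epsilon_n=\hbar\omega_c[n+n(n+1)/N_\phi]$ on the sphere and $n\hbar\omega_c$ otherwise. We take $E_Z\geq0$.

In the lowest LL every $m=1$ pair is a triplet, so the interaction there is the short-range model of BWJ with $\alpha=V_0/V_1$. In the plane, antisymmetry allows us to replace $T_{ij}$ by the projector on even relative cyclotron quantum number. The interaction is therefore spin independent and Galilean invariant. It is short ranged in the guiding centers, although it is not a local potential.

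The populations $N_n$ of the LLs are conserved. The hard-core model is the limit $V_0,V_1\to\infty$, in which $H$ is restricted to states of zero interaction energy. For any fixed size and energy window, this limit is reached exactly at finite $V_0$ and $V_1$. The reason is that only finitely many population sectors contribute, and each is finite dimensional.

We find that a hard-core state with $N$ electrons, total spin $S$ and populations $N_n$ exists on the sphere if and only if
\begin{equation}
N_n\leq g_n\equiv N_\phi+2n+3-\tfrac32N-S\quad\hbox{for every occupied }n.\label{cap}
\end{equation}
In each spin sector the energy levels are thus those of free spinless fermions in a reduced field.

At $N_\phi=2N-4$ and $S=0$ the two lowest levels are exactly full. The resulting state is $\chi_{1/2}$ with the coordinates in $\chi_1\chi_{1;1}$ replaced by guiding-center operators. At $E_Z=0$ its neutral, spin and charge gaps are
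\begin{equation}
\frac{\Delta}{\hbar\omega_c}=1+\frac4{N_\phi},\qquad
\frac{\Delta_s}{\hbar\omega_c}=3+\frac{10}{N_\phi},\qquad
\frac{\Delta_c}{\hbar\omega_c}=6+\frac{22}{N_\phi},\label{gaps}
\end{equation}
where $\Delta_c=E(N+1)+E(N-1)-2E(N)$. It is the unique global ground state precisely when $E_Z<\Delta_s$. {\em The hard-core model is therefore an incompressible singlet at $\nu=1/2$, with gaps that survive the thermodynamic limit.} On the torus there are exactly eight ground states. The gap above them is $\hbar\omega_c$, the largest value allowed by Kohn's theorem \cite{kohn}.

In the plane we can count all hard-core states. Let $(q)_k=\prod_{j=1}^k(1-q^j)$. For given $N_\uparrow$, $N_\downarrow$ and $N_n$, their generating function by guiding-center angular momentum is
\begin{equation}
\frac{q^{d}\,(q)_N}{\prod_\sigma(q)_{N_\sigma}\prod_n(q)_{N_n}},\qquad
d=\binom N2+\sum_\sigma\binom{N_\sigma}2+\sum_n\binom{N_n}2.\label{char}
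\end{equation}
For $N_0=N_1=N/2\to\infty$, measured from the singlet, this becomes $q^{S_z^2}/(q)_\infty^3$, which describes three chiral bosons. Summing over $S_z$ gives $1,5,15,40,\dots$. The eightfold degeneracy and the counting $1,5,15$ agree with those listed for the weak-pairing phase in Ref.~\cite{pws}.

One may ask whether the plateau depends on taking the repulsion to infinity before the volume. We prove that the two limits give the same density and polarization in either order. Suppose that
\begin{equation}
\frac52<\frac{\mu}{\hbar\omega_c}<\frac{13}2,\qquad E_Z<\frac{2\mu-\hbar\omega_c}4,\label{window}
\end{equation}
where $\mu$ is the chemical potential. Then the infinite system is as close as desired to $\nu=1/2$ and zero polarization for all sufficiently large finite $V_0$ and $V_1$.

The same methods apply to the two-LL model of BWJ itself. Eq.~(\ref{char}) counts all its planar zero modes, as was done for spinless models in Ref.~\cite{epp}. We also show that its polarization at $\nu=1/2$, in infinite volume, tends to zero when the interaction dominates the cyclotron and Zeeman energies.

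In conclusion, half-integral spin-singlet incompressibility is an exact property of a two-body model in which the electrons can use higher LLs. The uniform gaps are established only in the hard-core limit. Half of the electrons occupy the second LL, so our results do not decide the case of strict lowest-LL projection. Nor do they address the Coulomb interaction at $\nu=1/2$ or $5/2$.

The solution on the sphere extends to every even denominator. If we forbid all pairs with $m\leq2p-2$ and the triplets with $m=2p-1$, the hard-core states are those of Eq.~(\ref{H}) multiplied by $\chi_1^{2p-2}$. This gives a gapped singlet at $\nu=1/(2p)$.

\bigskip
\noindent{\bf APPENDIX}
\medskip

A state is an array $\psi_{\sigma n}(z_1,\dots,z_N)$, with spin labels $\sigma=(\sigma_1,\dots,\sigma_N)$ and level labels $n=(n_1,\dots,n_N)$. It is antisymmetric under simultaneous permutations of coordinates and labels. Write $z_{ij}=z_i-z_j$. By the standard meaning of the pseudopotentials \cite{hal}, $\psi$ is a hard-core state if and only if, for all pairs,
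\begin{equation}
z_{ij}\hbox{ divides }\psi,\qquad z_{ij}^2\hbox{ divides }T_{ij}\psi.\label{hc}
\end{equation}

Fix $N_\uparrow$, $N_\downarrow$ and the populations. Let $\chi$ be the Slater determinant of the orbitals $z^m|\sigma\rangle$ with $m<N_\sigma$. Let $\Phi$ be that of the orbitals $z^m|n\rangle$ with $m<N_n$. With $\chi_1=\prod_{i<j}z_{ij}$, put
$$
\Psi_{\sigma n}=\chi_1\chi_\sigma\Phi_n=\pm\prod_{i<j}z_{ij}^{K_{ij}},\qquad
K_{ij}=1+\delta_{\sigma_i\sigma_j}+\delta_{n_in_j}.
$$
On the torus each $z_{ij}$ is replaced by the odd Jacobi function $\theta_1(z_{ij})$. The first step below extends the counting of zeros in Refs.~\cite{bwj,bj}.

\medskip
\noindent{\bf Lemma:} (a) A state obeys (\ref{hc}) if and only if $\psi_{\sigma n}=F_{\sigma n}\Psi_{\sigma n}$, where $F$ is holomorphic, invariant under simultaneous permutations, and satisfies
\begin{equation}
F_{\sigma n}=F_{\sigma'n}\ \hbox{ on }z_i=z_j
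\quad\hbox{whenever }\sigma_i\neq\sigma_j,\ n_i\neq n_j.\label{match}
\end{equation}
Here $\sigma'$ is $\sigma$ with $\sigma_i$ and $\sigma_j$ exchanged.

(b) If $\psi\neq0$ and $S^+\psi=0$, then for each level $n$ some nonzero component has at least $N_n/2$ up spins in that level.

\medskip
\noindent{\bf Proof:} (a) Let $\psi$ obey (\ref{hc}). The function $\varphi=\psi/z_{ij}$ is symmetric under the full exchange of $i$ and $j$. On $z_i=z_j$ it is antisymmetric in the two spins, and hence also in the two level labels. It therefore vanishes there if $\sigma_i=\sigma_j$ or $n_i=n_j$. If both labels agree, the component of $\psi$ is odd in $z_{ij}$, and its zero is at least triple. So $F$ is holomorphic.

The only condition in (\ref{hc}) that is not automatic for $F\Psi$ concerns $\psi_{\sigma n}+\psi_{\sigma'n}$ when both labels differ. On $z_i=z_j$ we then have $\chi_{\sigma'}=-\chi_\sigma$, and $\chi_\sigma\Phi_n$ is generically nonzero. The condition is therefore (\ref{match}).

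(b) Let $S^z_n$ and $S^+_n$ act on the spins in level $n$, and let $\psi'$ be the part of $\psi$ with the largest eigenvalue of $S^z_n$. Then $S^+\psi=0$ implies $S^+_n\psi'=0$, so that eigenvalue is nonnegative. $\Box$

\medskip
\noindent{\bf Theorem 1:} On the sphere, Eq.~(\ref{cap}) is necessary and sufficient for a hard-core state with spin $S$ and populations $N_n$. Let $N\geq8$ be even and $N_\phi=2N-4$. At $E_Z=0$ the ground state is a unique singlet, with the gaps (\ref{gaps}). It remains the unique ground state if and only if $E_Z<\Delta_s$, and its gap is then $\min(\Delta,\Delta_s-E_Z)$. For $N\geq16$ and $E_Z=0$, also $E(N+2)+E(N-2)-2E(N)=8\Delta$.

\medskip
\noindent{\bf Proof:} (i) Choose the member of the multiplet with $S_z=S$, so that $N_\uparrow=N/2+S$. By Lemma (b), each occupied level $n$ contains an up spin in some nonzero component. By Lemma (a), the degree in that electron's coordinate is at least
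$$(N-1)+(N_\uparrow-1)+(N_n-1).$$
This cannot exceed $N_\phi+2n$, which is (\ref{cap}). Conversely, if (\ref{cap}) holds, $\Psi$ meets all the degree bounds. It has spin $S$ because $S^+\chi=0$.

(ii) Put $h=N/2$ and $N_\phi=2N-4$, so that $g_n=h-1+2n-S$. The kinetic energy is
$$
E=N\epsilon_2-\epsilon_2N_0-(\epsilon_2-\epsilon_1)N_1+\sum_{n\geq3}(\epsilon_n-\epsilon_2)N_n .
$$
For $S=0$ its minimum is $E_0=(h+1)\epsilon_1$, at $(N_0,N_1)=(h-1,h+1)$. The next value is higher by $\epsilon_2-\epsilon_1=\Delta$.

For $1\leq S\leq h-1$, the bounds on $N_0$ and $N_1$ give
$$E-E_0\geq S(2\epsilon_2-\epsilon_1)=S\Delta_s,$$
with equality attained for $S=1$. For $S=h$ we have $N_0=0=g_0+1$, which weakens this estimate by $\epsilon_2$. But at least $N-4$ electrons then lie above level 2, and $(N-4)(\epsilon_3-\epsilon_2)\geq\epsilon_2$. The inequality thus holds for all $S$, which gives the statements about $E_Z$.

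(iii) Since $g_n$ decreases with $S$, the lowest energy for any particle number is attained at the smallest spin. Filling the levels up to (\ref{cap}) gives the populations
$$
\begin{array}{ll}
N+1:\ (h-3,\,h-1,\,5),\qquad & N-1:\ (h,\,h-1),\\
N+2:\ (h-4,\,h-2,\,8), & N-2:\ (h+2,\,h-4).
\end{array}
$$
These yield $\Delta_c=5\epsilon_2-4\epsilon_1$ and the pair gap $8(\epsilon_2-\epsilon_1)$.

(iv) In the ground sector $\Psi$ saturates every degree bound, so each $F_{\sigma n}$ is a constant. Exchanging two spins leaves this constant unchanged: use (\ref{match}) if the levels differ, and permutation invariance if they agree. Hence $F$ is independent of $\sigma$. By permutation invariance it is then independent of $n$, and $\psi\propto\Psi$. $\Box$

\medskip
\noindent{\bf Theorem 2:} On any torus with $N_\phi=2N$, even $N\geq6$ and $E_Z=0$, the hard-core model has exactly eight ground states. They are singlets, and the gap is $\hbar\omega_c$.

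\medskip
\noindent{\bf Proof:} We use the theta-function method of Refs.~\cite{hrtorus,kvw}.

(i) Let the periods be $1$ and $\tau$. One-particle functions obey $f(z+1)=f(z)$ and $f(z+\tau)=e^{-i\pi N_\phi(\tau+2z)}f(z)$. Other boundary phases are obtained by a translation. For a given component, put $K_{ii}=3$ and
$$
D_i=N_\phi-N-N_{\sigma_i}-N_{n_i},\qquad M=K+{\rm diag}(D_i).
$$
Dividing by $\Psi$, and writing $e_i$ for the unit vectors, we find
\begin{equation}
\begin{aligned}
F(z+e_i)&=(-1)^{D_i+1}F(z),\\
F(z+\tau e_i)&=(-1)^{D_i+1}e^{-i\pi\tau M_{ii}-2\pi i(Mz)_i}F(z).
\end{aligned}\label{bc}
\end{equation}
If electrons $i$ and $j$ have the same labels, $F$ has $2D_i$ zeros per cell along a generic line in the direction $e_i-e_j$. A nonzero component therefore requires $D_i\geq0$.

By Lemma (b), this applies to an up spin in any level with $N_n\geq3$. Thus $N_n\leq\max(2,h-S)$, where $h=N/2$. The energy is at least $(2N-2N_0-N_1)\hbar\omega_c\geq h\hbar\omega_c$. Equality requires $S=0$ and $N_0=N_1=h$.

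(ii) In that sector all $D_i=0$. If $u$ is an integer vector with $Ku=0$, then $\sum_iu_i=0$. By (\ref{bc}), $F$ is doubly periodic along $u$, and so is constant in that direction. It follows that $F$ depends only on $x=\sum_iz_iv_{\sigma_in_i}$, where
$$
v_{\uparrow0}=(1,1,1),\quad v_{\uparrow1}=(1,1,0),\quad v_{\downarrow0}=(1,0,1),\quad v_{\downarrow1}=(1,0,0).
$$
When all four labels occur, (\ref{bc}) defines a space $\Theta$ of theta functions of $x\in\mathbb C^3$. The first three vectors form a lattice basis. The conditions for the fourth follow from $v_{\downarrow1}=v_{\uparrow1}+v_{\downarrow0}-v_{\uparrow0}$. Theta functions with a positive definite integer matrix form a space whose dimension is its determinant \cite{kvw}, so
$$
\dim\Theta=\det\begin{pmatrix}3&2&2\\2&3&1\\2&1&3\end{pmatrix}=8 .
$$

(iii) By permutation invariance, $F_{\sigma n}=F_p(x)$ depends on the labels only through the number $p$ of $\uparrow\!0$ electrons, with $0\leq p\leq h$. Condition (\ref{match}) says that $F_p=F_{p-1}$ on the image of a hyperplane $z_i=z_j$. For $2\leq p\leq h-1$ this image is $\mathbb C^3$. For $p=1$ it is the whole domain of $F_0$, and for $p=h$ it is the whole domain of $F_h$. All the $F_p$ are therefore restrictions of one element of $\Theta$. Conversely, every element of $\Theta$ gives a hard-core state by Lemma (a).

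(iv) All energies are multiples of $\hbar\omega_c$. The total cyclotron raising operator is injective and commutes with the interaction, so the gap is exactly $\hbar\omega_c$. $\Box$

\medskip
\noindent{\bf Theorem 3:} In the plane, the polynomial hard-core states have the generating function (\ref{char}).

\medskip
\noindent{\bf Proof:} (i) Let $\Lambda$ be the ring of symmetric polynomials. The polynomial ring is free over $\Lambda$, and carries the regular representation of the permutation group over the fraction field of $\Lambda$. The antisymmetric polynomial arrays with spin labels only, at fixed $N_\uparrow$, form a graded direct summand of a free $\Lambda$-module. They therefore form a free module $A$, whose rank is the number of assignments $\sigma$.

Let $\chi^a$ be a homogeneous basis of $A$, and let $X=(\chi^a_\sigma)$ be the corresponding square matrix. Define $A'$, $\Phi^b$ and $Y$ in the same way for the level labels. At a point with distinct coordinates, an antisymmetric array can take any value. So $X$ and $Y$ are invertible there.

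(ii) Let $w$ be a point at which $z_1=z_2$ is the only coincidence. Put $B=z_{12}T_{12}+1-T_{12}$. By antisymmetry, $B^{-1}X$ is a polynomial matrix. It is invertible at $w$, as we now show.

Choose a polynomial $b$, symmetric in $z_1,z_2$, that equals 1 at $w$ and vanishes to second order at the other permutations of $w$. For any spin vector $\xi$, antisymmetrizing $bB\xi$ gives an element $\chi\in A$ with $(B^{-1}\chi)(w)$ a fixed nonzero multiple of $\xi$. The columns of $B^{-1}X$ therefore span the spin space at $w$.

The same holds for $B'^{-1}Y$. Here $B'=z_{12}T'+1-T'$, and $T'$ symmetrizes the two level labels.

(iii) Any hard-core state has a unique expansion
$$\psi=\chi_1\sum_{a,b}c_{ab}\,\chi^a\Phi^b,$$
with symmetric rational coefficients that are regular away from coincidences. By the proof of Lemma (a), only the $(1-T_{12})(1-T')$ part of $\psi/z_{12}$ survives at $z_1=z_2$. Its $T_{12}T'$ part is even in $z_{12}$, and so has a double zero. Hence $(B\otimes B')^{-1}\psi/\chi_1$ is regular at $w$. By (ii), so is $c_{ab}$.

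The coefficients thus have no poles and lie in $\Lambda$. Conversely, every such sum obeys (\ref{hc}). The hard-core space is therefore $\chi_1\,A\otimes_\Lambda A'$. The generating functions of $\Lambda$, $A$ and $A'$ are
$$
\frac1{(q)_N},\qquad
\prod_\sigma\frac{q^{N_\sigma(N_\sigma-1)/2}}{(q)_{N_\sigma}},\qquad
\prod_n\frac{q^{N_n(N_n-1)/2}}{(q)_{N_n}},
$$
and (\ref{char}) follows. $\Box$

\medskip
We now turn to the infinite plane. Set $\hbar\omega_c=1$, and let $d^2z/\pi$ measure flux quanta. Let $c_a(z)$ annihilate the normalized guiding-center coherent state at $z$ with label $a=(\sigma,n)$. A translation-invariant, number-conserving state $\omega$ has partial fillings $\nu_a=\omega(c_a^\dagger c_a)$. Their sums are denoted by $\nu_\sigma$, $\nu_n$ and $\nu$. Put $s=(\nu_\uparrow-\nu_\downarrow)/2$ and $k=\sum_nn\nu_n$. The energy per flux quantum is
$$f=k-\mu\nu-E_Zs+V_0u_0+V_1u_1,$$
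where each $u_m$ is a sum of terms $\omega(C^\dagger C)$ with $C$ a pair annihilator. A ground state is a minimizer of $f$ among such states.

We use the ergodic decomposition \cite{br}, which applies because distant number-conserving observables asymptotically commute. Every invariant state is an average of ergodic states. In an ergodic state, the correlation of one observable with the translates of another, averaged over a growing disk, tends to the product of their expectations.

\medskip
\noindent{\bf Theorem 4:} Assume (\ref{window}). For every $\eta>0$ there is a finite $V_*$ such that, for all $V_0,V_1>V_*$, every ground state has $|\nu-1/2|<\eta$ and $|s|<\eta$.

\medskip
\noindent{\bf Proof:} The use of subharmonicity to bound densities goes back to Ref.~\cite{lry}.

(i) Let $\omega$ be ergodic with $u_0=u_1=0$, and let $\Omega$ be its cyclic vector. Consider only the levels $n\leq n_0$. The interaction is invariant under separate unitary rotations of the spin and level labels, so we may use any product basis of labels. As in Lemma (a), $c_a(z)c_b(y)\Omega$ vanishes to order at least $K_{ab}$ at $z=y$.

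Let $D$ be the disk $|y|<R$, and put
$$N_D=\sum_b\int_Dc_b^\dagger(y)c_b(y)\,\frac{d^2y}{\pi},\qquad G=\;:\!e^{-N_D}\!:.$$
The operator $G$ is the second quantization of a one-body operator lying between 0 and 1, so $G\geq0$. For a configuration ${\cal Y}=\{(y_j,b_j)\}_{j=1}^r$ in $D$, define
$$
J(z;{\cal Y})=\|G^{1/2}c_a(z)c_{b_1}(y_1)\cdots c_{b_r}(y_r)\Omega\|^2 .
$$
Let $\int d{\cal Y}$ denote integration over positions and summation over labels and $r$, with weight $1/r!$. The identity $:\!e^{N_D}e^{-N_D}\!:\,=1$ gives $\int d{\cal Y}\,J(z;{\cal Y})=\nu_a$. It also shows that the one-point density of the weight $J(0;{\cal Y})$ is $\|c_b(y)c_a(0)\Omega\|^2$. These series converge absolutely because $\|c_a(z)\|=1$.

(ii) The function $e^{|z|^2}J(z;{\cal Y})$ is the squared norm of an entire vector-valued function, with zeros of order at least $K_{ab_j}$ at the $y_j$. Divide that function by the Blaschke product of these zeros and apply the mean-value inequality. This gives
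$$
J(0;{\cal Y})\,e^{W}\leq e^{R^2}\,\langle J(z;{\cal Y})\rangle_{|z|=R},\qquad
W=\sum_jK_{ab_j}\ln\frac{R^2}{|y_j|^2}.
$$
Suppose $\nu_a>0$. Integrating over ${\cal Y}$ and using convexity of the exponential, we obtain
$$
\sum_bK_{ab}\int_D\ln\frac{R^2}{|y|^2}\;\|c_b(y)c_a(0)\Omega\|^2\,\frac{d^2y}\pi\leq\nu_aR^2 .
$$
The logarithmic weight has total mass $R^2$ and is a mixture of uniform weights on disks. Letting $R\to\infty$ and using ergodicity gives $\sum_bK_{ab}\nu_b\leq1$.

Now $\nu_a$ is real analytic in the spin and level vectors that make up $a$. Unless the levels considered are empty, it is positive on a dense set. The inequality therefore extends by continuity to every $a$. Letting $n_0\to\infty$ gives $\nu+\nu_\sigma+\nu_n\leq1$, and hence
$$\nu_n\leq1-\tfrac32\nu-|s|\qquad\hbox{for all }n.$$
This bound is preserved under averaging, so it holds without ergodicity.

(iii) Insert the bound into $k\geq\nu-\nu_0$ and $k\geq2\nu-2\nu_0-\nu_1$. Every state of zero interaction energy then obeys
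$$
k-\tfrac14\geq\max\left\{\tfrac52(\nu-\tfrac12)+|s|,\ \ \tfrac{13}2(\nu-\tfrac12)+3|s|\right\}.
$$
A convex combination with slope $\mu'$ in $\nu$ has coefficient $(2\mu'-1)/4$ for $|s|$. Take $\mu'$ slightly above and slightly below $\mu$. Under (\ref{window}) there is then a $c>0$ with
\begin{equation}
f\geq f_*+c\,(|\nu-\tfrac12|+|s|),\qquad f_*=\tfrac14-\tfrac12\mu.\label{coer}
\end{equation}

(iv) The value $f_*$ is attained. The planar state $\Psi$ with $N_0=N_1=N_\uparrow=N/2$ uses only orbitals $z^m$ with $m\leq2N-3$. Only $O(\sqrt N)$ of its coherent-state density lies outside $|z|^2\leq2N$. Average its translates over this disk and take a limit point as $N\to\infty$. The result is invariant, with $\nu_0=\nu_1=1/4$, $s=0$ and $u_0=u_1=0$.

(v) Every ground state therefore has $f\leq f_*$. The Pauli bound $\nu_n\leq2$ gives $k-\mu\nu-E_Zs\geq k/2-{\rm const}$. Thus $k$, $V_0u_0$ and $V_1u_1$ are uniformly bounded.

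Take any sequence of ground states with $V_0,V_1\to\infty$, and pass to a weakly convergent subsequence. The quantities $k$ and $u_m$ are lower semicontinuous. The quantities $\nu$ and $s$ converge, because $\sum_{n>n_0}\nu_n\leq k/n_0$. (The same compactness shows that ground states exist.) The limit has zero interaction energy and $f\leq f_*$. By (\ref{coer}) it has $\nu=1/2$ and $s=0$, which proves the theorem. $\Box$

\medskip
\noindent{\bf Theorem 5:} Consider the BWJ interaction $V_{TK}=\infty\,\delta(r)+\lambda\nabla^2\delta(r)$ in the two lowest LLs of the plane. Its zero modes are counted by (\ref{char}), summed over $N_0+N_1=N$, with angular momentum equal to the degree minus $N_1$. Every invariant state of zero interaction energy obeys $s^2\leq\nu(1/2-\nu)$. For ground states at fixed $\nu=1/2$, $s\to0$ as $\lambda\to\infty$ at fixed $\hbar\omega_c$ and $E_Z$.

\medskip
\noindent{\bf Proof:} (i) Apart from the Gaussian, a real-space wave function has the form $\sum_n\psi_{\sigma n}(z)\prod_i\bar z_i^{\,n_i}$ with $n_i\in\{0,1\}$. It is a zero mode when it vanishes, together with its gradient, at each coincidence \cite{bwj}.

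Vanishing of the function and of its $\bar z$ derivatives forces every $\psi_{\sigma n}$ to vanish on $z_i=z_j$. Vanishing of the $z$ derivative then says that $\psi/z_{ij}$ is antisymmetric in the two level labels there. By exchange symmetry, this is the same as being antisymmetric in the spins. These are exactly the conditions (\ref{hc}), so Theorem 3 applies.

(ii) A zero mode of $r$ electrons therefore has
\begin{equation}
L_z\geq d-N_1\geq r^2+S_z^2-\tfrac52r.\label{yrast}
\end{equation}
A Slater determinant that violates (\ref{yrast}) is orthogonal to all zero modes. Its angular momentum sector is finite dimensional, so it is a finite combination of states that each contain a penalized pair. In a state of zero interaction energy, its orbitals are consequently never all occupied.

Hence (\ref{yrast}) holds with probability one for the electrons in the orbitals of angular momentum at most $l$. By translation invariance, the means of $r$, $S_z$ and $L_z$ for these electrons are $\nu l+O(1)$, $sl+O(1)$ and $\nu l^2/2+O(l)$. Convexity and the limit $l\to\infty$ give $\nu/2\geq\nu^2+s^2$.

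(iii) Averaging translates of $\chi_{1/2}$, as in step (iv) above, gives an invariant state of zero interaction energy at $\nu=1/2$. In two LLs the one-body energy per flux quantum is bounded. The interaction energy of a ground state therefore stays bounded as $\lambda\to\infty$. Every limit point then has zero interaction energy and $\nu=1/2$, so $s=0$ by (ii). $\Box$

\end{document}
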